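\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\sH}{\mathsf H}
\newcommand{\LL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\id}{\mathit{id}}
\newcommand{\I}{\mathrm I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bs}{{\tiny$\blacksquare$}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the iq spectral theorem]
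{A short proof of the spectral theorem\\ via intertwining quaternionic PVMs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghiloni, Moretti and Perotti proved that every normal operator in a
quaternionic Hilbert space, bounded or not, is the integral of the identity
function with respect to a projection-valued measure paired with a commuting
left scalar multiplication. They also determined all such pairs and related
them to the spherical spectrum. We give a short proof of their whole theorem.
Regard the operator as complex linear and take its spectral subspace for the
\emph{closed} upper half-plane. A pair represents the operator exactly when its
measure is the complex spectral measure folded along the real axis and its left
multiplication comes from a Hilbert basis lying in that subspace. A maximality
argument produces such a basis. No slice decomposition $T=A+JB$ is needed, the
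real axis requires no separate construction, and bounded and unbounded
operators are treated together.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Quaternionic Hilbert spaces are one of the three settings that the lattice
approach to quantum theory allows \cite{BvN,So}. Their scalars act on one side
only, so a quaternion times a linear operator has no intrinsic meaning. This
obstructs both tensor products and spectral integrals. Ghiloni, Moretti and
Perotti \cite{GMP} addressed the problem by making a left scalar multiplication
part of the spectral data. Their spectral theorem says that such data exist for
every normal operator, and it describes the freedom in choosing them. The
purpose of this paper is to simplify its proof.

\subsection{iqPVMs and the main result}
Let $\sH$ be a right quaternionic Hilbert space, not necessarily separable,
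with scalar product $\langle u|v\rangle$ right linear in $v$. Choose an
imaginary unit $\imath\in\bH$ and put
\[
\C:=\{\lambda=\alpha+\imath\beta \mid \alpha,\beta\in\R\},\qquad
\C^+:=\{\lambda\in\C\mid\beta\ge0\}.
\]
We also use $\lambda,\alpha,\beta$ for the corresponding functions on $\C$.

A \emph{qPVM} is a map $P$ from the Borel subsets of $\C^+$ to the
$\bH$-linear orthogonal projectors of $\sH$ that is strongly $\sigma$-additive
and satisfies $P(\C^+)=\I$ and $P(S\cap S')=P(S)P(S')$. Its support is the set
of points all of whose neighbourhoods have non-zero measure. A Hilbert basis
$N$ of $\sH$ induces the \emph{left scalar multiplication} $\LL:q\mapsto L_q$,
where $L_q$ is the bounded $\bH$-linear operator with $L_qz=zq$ for $z\in N$.
The pair $\cP=(P,\LL)$ is an \emph{intertwining qPVM}, or \emph{iqPVM}, if
every $L_q$ commutes with every $P(S)$. We say that $\cP$ \emph{represents}
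$T$ if
\[
T=\int_{\C^+}\id\dd\cP ,
\]
domains included, where $\id:\C^+\hookrightarrow\bH$ is the inclusion. The
integral and the spherical spectrum are recalled in Section~\ref{sec:prel}.
For $q\in\bH$, put $q_+:=\re(q)+\imath\,|\im(q)|\in\C^+$.

The following is Theorem D of \cite{GMP} in its complete form. Its bounded
case is Theorem A of that paper.

\begin{main}[iq Spectral Theorem]
Let $T$ be a closed, densely defined, normal operator in $\sH$. Then some iqPVM
$\cQ=(Q,\LL)$ represents $T$. Moreover:
\begin{itemize}
\item[(a)] All iqPVMs representing $T$ have the same qPVM $Q$, and
$\Ran Q(\R)=\Ker(\overline{T-T^*})$. For each $q\in\C$, their operators $L_q$
agree on $\Ker(\overline{T-T^*})^\perp$.
\item[(b)] For a left scalar multiplication $\LL$, the pair $(Q,\LL)$ is an
iqPVM representing $T$ if and only if
 \begin{itemize}
 \item[(i)] $L_\imath T=TL_\imath$,
 \item[(ii)] $L_\jmath T=T^*L_\jmath$ for some imaginary unit $\jmath$
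 anticommuting with $\imath$,
 \item[(iii)] $-L_\imath(T-T^*)\ge0$.
 \end{itemize}
In that case \textup{(ii)} holds for every such $\jmath$,
$L_\imath T^*=T^*L_\imath$, and
$-L_\imath(T-T^*)\subset\int_{\C^+}2\beta\dd\cQ$.
\item[(c)] $\supp(Q)=\sigma_S(T)\cap\C^+$. This set is compact if and only if
$T$ is bounded.
\item[(d)] $\sigma_{rS}(T)$ is empty. A quaternion $q$ lies in
$\sigma_{pS}(T)$ if and only if $Q(\{q_+\})\ne0$. It lies in $\sigma_{cS}(T)$
if and only if $Q(\{q_+\})=0$ and $q_+\in\supp(Q)$. In the latter case, for
each $\epsilon>0$ some unit vector $u\in D(T)$ satisfies $\|Tu-uq\|<\epsilon$.
\end{itemize}
\end{main}

The proof in \cite{GMP} starts from Teichm\"uller's decomposition $T=A+JB$ of
a bounded normal operator \cite{Te,GMP0}. It restricts $T$ to a complex
subspace determined by $J$, applies the complex spectral theorem and its
$L^2$-representation there, and extends the result to $\sH$. Unbounded
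operators then require a calculus of quaternionic spectral integrals, a
quaternionic bounded transform, and new proofs of (a)--(d). The decomposition
and the bounded transform also underlie the versions of Alpay, Colombo and
Kimsey \cite{ACK} and of Ramesh and Santhosh Kumar \cite{RS}.

The closest earlier work follows a second route, going back to Viswanath
\cite{Vi}. One regards all of $\sH$ as a complex space and folds the complex
spectral measure $E$ of $T$ along the real axis. We take this idea from there.
It was developed by Gantner \cite{Ga} and by Benabdi and Barraa \cite{BB}; see
also Vasilescu \cite{Va}, who complexifies instead. Its most recent form is
the transfer method of Huo, Sabadini and Xu \cite{HSX} for bounded spectral
operators. Our Lemma~\ref{lem:fold} is known from these works, and
Lemma~\ref{lem:unfold} is akin to the transfer formulas of \cite{HSX}. On this
route the open half-planes give an imaginary operator $J$ on the non-real
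spectral subspace. To reach an iqPVM one must still extend $J$ over the real
spectral subspace and then complete it to a left multiplication by all of
$\bH$, which $J$ does not determine (see \cite[\S\S1.3, 1.5]{HSX}).

We construct no $J$, and so avoid these stages. We prove instead that
\begin{center}
\emph{an iqPVM $(P,\LL)$, with $\LL$ induced by $N$, represents $T$\\
if and only if $P$ is the folded measure and $N\subset\Ran E(\C^+)$,}
\end{center}
and we obtain $N$ directly from a maximal invariant subset of $\Ran E(\C^+)$
whose scalar products are real. As far as we know, this criterion and this
construction are new. The aim of making the matrix coefficients of the measure
real is taken from \cite{GMP}, and exhaustion by cyclic subspaces is classical.

Existence, the uniqueness of $Q$ and the characterization (b) all come from
the criterion. No result of quaternionic spectral theory is used. The only
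spectral theorem we need to quote is the one for bounded complex normal
operators, which \cite{GMP} uses as well (see Remark~\ref{rem:unb}).

\subsection{Structure of the paper}
Section~\ref{sec:prel} contains definitions and classical facts.
Section~\ref{sec:crit} proves the criterion, and Section~\ref{sec:main}
constructs the basis and proves the Main Theorem. Section~\ref{sec:app}, which
is not needed for that proof, recovers the remaining Theorems B, C, E and J of
\cite{GMP}.

\section{Preliminaries}\label{sec:prel}

\subsection{Quaternionic notions}
Operators in $\sH$ are right $\bH$-linear unless otherwise stated. Normal
means $TT^*=T^*T$, and $A\ge0$ means $\langle u|Au\rangle\in[0,+\infty)$ for
$u\in D(A)$. Put
\[
\Delta_q(T):=T^2-2\re(q)\,T+|q|^2\,\I\quad\text{on }D(T^2).
\]
The \emph{spherical spectrum} $\sigma_S(T)$ is the union of three sets of
quaternions: $\sigma_{pS}(T)$, where $\Delta_q(T)$ is not injective;
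$\sigma_{rS}(T)$, where it is injective with non-dense range; and
$\sigma_{cS}(T)$, where it is injective with dense range and unbounded inverse.

The left scalar multiplication induced by $N$ is
$L_qu=\sum_{z\in N}zq\langle z|u\rangle$. It is a unital real algebra
homomorphism with $L_q^*=L_{\bar q}$ and $\|L_qu\|=|q|\,\|u\|$.

For any projection-valued measure (PVM) $P$, write $\mu^P_u(S):=\|P(S)u\|^2$.
Let $\cP=(P,\LL)$ be an iqPVM. For a simple function $s=\sum_kq_k\chi_{S_k}$
with disjoint $S_k$, set $\int s\dd\cP:=\sum_kL_{q_k}P(S_k)$. The summands
have orthogonal ranges, so $\|\int s\dd\cP\,u\|^2=\int|s|^2\dd\mu^P_u$. For a
Borel function $f:\C^+\to\bH$, the operator $\int f\dd\cP$ is defined on the
vectors $u$ with $f\in L^2(\mu^P_u)$ by
\[
\int f\dd\cP\,u:=\lim_n\int s_n\dd\cP\,u,
\qquad s_n\text{ simple},\quad s_n\to f\text{ in }L^2(\mu^P_u).
\]
This is the integral of \cite{GMP}, because the uniform approximations and
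truncations used there converge in $L^2(\mu^P_u)$.

We extend every qPVM by zero to $\C$, so that $P(S)=P(S\cap\C^+)$. The letter
$S$ always denotes a Borel set, and
$S^\dagger:=\{\bar\lambda\mid\lambda\in S\}$.

\subsection{The underlying complex space}
Let $\jmath$ be any imaginary unit anticommuting with $\imath$, so that
$\bH=\C\oplus\jmath\,\C$. Let $(u|v)$ be the $\C$-component of
$\langle u|v\rangle$. Then
\begin{equation}\label{eq:prod}
\langle u|v\rangle=(u|v)+\jmath\,(u\jmath|v).
\end{equation}
Right multiplication by $\C$ and the product $(\cdot|\cdot)$ make $\sH$ a
complex Hilbert space $\sH_\imath$ with the same norm. The map
$u\mapsto u\jmath$ is antiunitary in $\sH_\imath$, and a $\C$-linear operator
is $\bH$-linear exactly when it commutes with this map.

A densely defined $\bH$-linear operator $T$ has the same adjoint in $\sH$ and
in $\sH_\imath$. Indeed, $\langle w|v\rangle-\langle u|Tv\rangle$ is
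$\bH$-linear in $v\in D(T)$, so it vanishes identically as soon as its real
part does. Thus normal operators and qPVMs in $\sH$ are normal operators and
PVMs in $\sH_\imath$.

\subsection{The complex spectral theorem}
Let $F$ be a PVM over $\C$ in a complex Hilbert space. For a Borel function
$f:\C\to\C$, write $F[f]:=\int f\dd F$, with domain
$\{u\mid f\in L^2(\mu^F_u)\}$. We use the following elementary rules
\cite[Ch.~4]{Sch}.
\begin{itemize}
\item[(F1)] $\|F[f]u\|^2=\int|f|^2\dd\mu^F_u$ and
$(u|F[f]u)=\int f\dd\mu^F_u$ on that domain.
\item[(F2)] $F[f]^*=F[\bar f]$. The closures of $F[f]+F[g]$ and $F[f]F[g]$ are
$F[f+g]$ and $F[fg]$. For a polynomial $p$, $p(F[\lambda])=F[p]$.
\item[(F3)] $\Ker F[f]=\Ran F(f^{-1}(0))$. The operator $F[f]$ is bounded if
and only if $f$ is $F$-essentially bounded. It is injective with bounded
inverse if and only if $|f|\ge c$ holds $F$-a.e.\ for some $c>0$.
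\end{itemize}

\begin{theorem}[{\cite[Thms 12.23, 13.33]{Ru}}]\label{thm:complex}
For a closed, densely defined, normal operator $T$ in a complex Hilbert space,
there is exactly one PVM $E$ over $\C$ with $T=E[\lambda]$.
\end{theorem}

By uniqueness, if $V$ is unitary and $W$ is antiunitary, the spectral measures
of $T^*$, $VTV^{-1}$ and $WTW^{-1}$ send $S$ respectively to
\begin{equation}\label{eq:cov}
E(S^\dagger),\qquad VE(S)V^{-1},\qquad WE(S^\dagger)W^{-1}.
\end{equation}

\begin{remark}\label{rem:unb}
Since \cite{GMP} quotes Theorem~\ref{thm:complex} only for bounded $T$, we
include the classical passage to the general case, following \cite{Ru}. By von
Neumann's theorem \cite[Thm 13.13]{Ru}, $C:=(\I+T^*T)^{-1}$ and $TC$ are
everywhere defined and bounded, and $0\le C\le\I$. For $u\in D(T)$ we have
$T^*TCu=u-Cu\in D(T)$, so $Tu=(\I+TT^*)TCu$. By normality $CTu=TCu$. In
particular $TC$ commutes with $C$.

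Let $P_n$ be the spectral projector of $C$ for $(\frac1{n+1},\frac1n]$. As $C$
is injective, $\sum_{n\ge1}P_n=\I$. Write $P_n=CG_n$, with $G_n$ a bounded
function of $C$. Then $TP_n=(TC)G_n$ is bounded and
$P_nT\subset G_nTC=TP_n$. Since $T$ is closed, it is the orthogonal sum of its
bounded restrictions $T_n$ to the spaces $\Ran P_n$. These are normal because
$T^*=\bigoplus T_n^*$. If $E_n$ is the spectral measure of $T_n$, then
$E:=\bigoplus E_n$ satisfies $T=E[\lambda]$. If also $T=E'[\lambda]$, then
$C=E'[(1+|\lambda|^2)^{-1}]$. Hence $E'$ commutes with $P_n$, and restricts to
$E_n$ by uniqueness in the bounded case.~\bs
\end{remark}

\section{Intertwining quaternionic PVMs and complex PVMs}\label{sec:crit}

From now on $T$ is as in the Main Theorem, and $E$ is its spectral measure in
$\sH_\imath$.

\subsection{The folded measure}
Define
\[
Q(S):=E(S\cup S^\dagger)\quad\text{for }S\subset\C^+,
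\qquad \sH_+:=\Ran E(\C^+).
\]
Neither object depends on $\jmath$.

\begin{lemma}\label{lem:fold}
$Q$ is a qPVM. For every $S\subset\C$,
\begin{align}
E(S)(u\jmath)&=(E(S^\dagger)u)\jmath &&\text{if }u\in\sH,\label{eq:flip}\\
E(S)x&=Q(S)x &&\text{if }x\in\sH_+.\label{eq:plus}
\end{align}
\end{lemma}

\begin{proof}
The antiunitary map $u\mapsto u\jmath$ commutes with $T$, so \eqref{eq:cov}
gives \eqref{eq:flip}. The map $Q$ is the image of $E$ under
$\alpha+\imath\beta\mapsto\alpha+\imath|\beta|$, hence a PVM. Its values are
$\bH$-linear by \eqref{eq:flip}. Both sides of \eqref{eq:plus} equal
$E(S\cap\C^+)x$.
\end{proof}

\subsection{The iqPVMs representing a normal operator}
Let $\cP=(P,\LL)$ be any iqPVM. The map $u\mapsto-L_\imath u\imath$ is a
unitary involution of $\sH_\imath$ commuting with $P$. Therefore
\[
\Pi_\pm u:=\tfrac12(u\mp L_\imath u\imath)
\]
are complementary orthogonal projectors of $\sH_\imath$ commuting with $P$,
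and $L_\imath u=\pm u\imath$ on $\Ran\Pi_\pm$.

\begin{lemma}\label{lem:unfold}
$\cP$ represents $T$ if and only if
\begin{equation}\label{eq:unfold}
E(S)=P(S)\Pi_++P(S^\dagger)\Pi_-\qquad\text{for every }S\subset\C.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side defines a PVM $F$ in $\sH_\imath$. For $c\in\C$ we have
$L_cu=(\Pi_+u)c+(\Pi_-u)\bar c$. Hence
$\int s\dd\cP=P[s]\Pi_++P[\bar s]\Pi_-$ for simple $\C$-valued $s$. Since
$\mu^P_u=\mu^P_{\Pi_+u}+\mu^P_{\Pi_-u}$, passing to the limit gives, with
equal domains,
\begin{equation}\label{eq:split}
\int_{\C^+}\id\dd\cP=P[\lambda]\Pi_++P[\bar\lambda]\Pi_-=F[\lambda].
\end{equation}
By Theorem~\ref{thm:complex}, this operator is $T$ if and only if $F=E$.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $\cP=(P,\LL)$ be an iqPVM, with $\LL$ induced by the Hilbert basis $N$.
Then $\cP$ represents $T$ if and only if $P=Q$ and $N\subset\sH_+$.
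\end{proposition}

\begin{proof}
The set $N\cup N\jmath$ is total in $\sH_\imath$, so \eqref{eq:unfold} may be
tested on it. For $z\in N$ we have $z\in\Ran\Pi_+$ and $z\jmath\in\Ran\Pi_-$.
On $z$, equation \eqref{eq:unfold} reads $E(S)z=P(S)z$. On $z\jmath$ it gives
the same equation for $S^\dagger$, by \eqref{eq:flip}. Thus $\cP$ represents
$T$ if and only if
\[
E(S)z=P(S)z\qquad\text{for all }S\subset\C\text{ and }z\in N.
\]
For $S=\C^+$ this says that $N\subset\sH_+$. Given that inclusion,
\eqref{eq:plus} turns the condition into $Q(S)z=P(S)z$. As both measures are
$\bH$-linear, this means $P=Q$.
\end{proof}

\section{The spectral theorem for normal operators}\label{sec:main}

\subsection{A Hilbert basis in $\sH_+$}

\begin{lemma}\label{lem:basis}
$\sH$ has a Hilbert basis $N\subset\sH_+$ whose left scalar multiplication
commutes with $Q$.
\end{lemma}

\begin{proof}
By Zorn's lemma, there is a subset $K\subset\sH_+$ that is maximal subject to
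\begin{equation}\label{eq:K}
Q(S)K\subset K\ \text{ for all }S,\qquad
\langle k|k'\rangle\in\R\ \text{ for all }k,k'\in K.
\end{equation}
Its closed real span also satisfies \eqref{eq:K}, so $K$ is a real Hilbert
space. We claim that its quaternionic orthogonal complement $K^\perp$ is zero.

By \eqref{eq:prod}, $K^\perp$ is the orthogonal complement of $K\cup K\jmath$
in $\sH_\imath$. By \eqref{eq:plus} and \eqref{eq:flip}, every $E(S)$ maps
$K\cup K\jmath$ into itself. Hence $E(S)$ preserves $K^\perp$.

Let $u\in K^\perp$ and $x:=E(\C^+)u$. The vectors $Q(S)x=E(S)x$ lie in
$K^\perp\cap\sH_+$, and
\[
\langle Q(S)x|Q(S')x\rangle=\|Q(S\cap S')x\|^2\in\R .
\]
Adjoining them all to $K$ therefore preserves \eqref{eq:K}. By maximality
$x\in K\cap K^\perp$, so $E(\C^+)u=0$. The same applies to
$u\jmath\in K^\perp$, and \eqref{eq:flip} gives $E((\C^+)^\dagger)u=0$. The
two closed half-planes cover $\C$, so $u=0$. This proves the claim.

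An orthonormal basis $N$ of the real space $K$ is now a Hilbert basis of
$\sH$. The equality $L_qk=kq$ extends from $N$ to $K$ by real linearity and
continuity. For $z\in N$ we have $Q(S)z\in K$, and so
$L_qQ(S)z=(Q(S)z)q=Q(S)L_qz$.
\end{proof}

\begin{remark}
Since $\sH_+\cap\sH_+\jmath=\Ran Q(\R)$, the space $\sH_+$ is in general too
large to have the form $\{u\mid Ju=u\imath\}$. The proof never has to remove
this overlap. It uses only that the two half-planes cover $\C$.~\bs
\end{remark}

\subsection{Proof of the Main Theorem}
There are four steps.

\smallskip
\emph{Step I: existence and} (a). By Lemma~\ref{lem:basis} and
Proposition~\ref{prop:crit}, some iqPVM represents $T$, and every such iqPVM
has measure $Q$. By (F2) and (F3),
\[
\Ker(\overline{T-T^*})=\Ker E[\lambda-\bar\lambda]=\Ran E(\R)=\Ran Q(\R).
\]
The orthogonal complement is $\Ran Q(U)$, where $U:=\C^+\setminus\R$. For any
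iqPVM representing $T$, \eqref{eq:unfold} gives $E(U)=\Pi_+Q(U)$ and
$E(U^\dagger)=\Pi_-Q(U)$. Hence
\[
L_\imath u=\big(E(U)u-E(U^\dagger)u\big)\imath
\qquad\text{for }u\in\Ran Q(U).
\]
Thus $T$ determines $L_\imath$, and every $L_q$ with $q\in\C$, on this
subspace.

\smallskip
\emph{Step II: necessity in} (b). For any left scalar multiplication,
$L_\imath$ and $L_\jmath$ are unitary in $\sH_\imath$. By \eqref{eq:cov},
conditions (i) and (ii) are respectively equivalent to
\begin{equation}\label{eq:LE}
L_\imath E(S)=E(S)L_\imath,\qquad
L_\jmath E(S)=E(S^\dagger)L_\jmath\qquad\text{for all }S.
\end{equation}
The first relation also implies $L_\imath T^*=T^*L_\imath$.

Suppose that $\cQ=(Q,\LL)$ represents $T$. Since
$L_\imath\Pi_\pm=\Pi_\pm L_\imath$ and $L_\jmath\Pi_\pm=\Pi_\mp L_\jmath$,
equation \eqref{eq:unfold} gives \eqref{eq:LE} for every $\jmath$. By
\eqref{eq:split}, $(T-T^*)u=\pm Q[2\beta]u\imath$ for
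$u\in D(T)\cap\Ran\Pi_\pm$. On $\Ran\Pi_\pm$, the operator $-L_\imath$ is right
multiplication by $\mp\imath$. Hence
\[
-L_\imath(T-T^*)\subset Q[2\beta]=\int_{\C^+}2\beta\dd\cQ .
\]
As $\langle u|Q(S)u\rangle=\mu^Q_u(S)$, we get
$\langle u|Q[2\beta]u\rangle=\int_{\C^+}2\beta\dd\mu^Q_u\ge0$, which is (iii).

\smallskip
\emph{Step III: sufficiency in} (b). Let $\LL$, induced by $N$, satisfy
(i)--(iii). By \eqref{eq:LE}, $L_\imath$ and $L_\jmath$ commute with $Q$. Since
$\imath$ and $\jmath$ generate $\bH$, the pair $(Q,\LL)$ is an iqPVM. By
Proposition~\ref{prop:crit}, we need only show that $N\subset\sH_+$.

Let $z\in N$, let $S\subset\C\setminus\C^+$ be bounded, and put
$u:=E(S)z\in D(T)=D(T^*)$. By \eqref{eq:LE}, $L_\imath u=u\imath$. Since
$L_\imath$ commutes with $T$ and $T^*$,
\[
-L_\imath(T-T^*)u=-(T-T^*)u\imath=E[2\beta]u .
\]
Now (iii) and (F1) give $\int_S\beta\dd\mu^E_z\ge0$. But $\beta<0$ on $S$, so
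$E(S)z=0$. Countably many such sets cover $\C\setminus\C^+$, so $z\in\sH_+$.

\smallskip
\emph{Step IV:} (c) \emph{and} (d). By \eqref{eq:flip}, $\supp(E)$ is
symmetric about $\R$. Hence $\supp(Q)=\supp(E)\cap\C^+$. By (F3), this set is
compact exactly when $T$ is bounded.

For $q\in\bH$, (F2) gives $\Delta_q(T)=E[p]$, where
$p(\lambda):=(\lambda-q_+)(\lambda-\overline{q_+})$. Injectivity, density of
the range and boundedness of the inverse mean the same in $\sH$ and in
$\sH_\imath$. By (F2) and (F3),
\begin{equation}\label{eq:ker}
\Ker\Delta_q(T)=\Ran Q(\{q_+\})=\Ker\Delta_q(T)^*=(\Ran\Delta_q(T))^\perp .
\end{equation}
This identifies $\sigma_{pS}(T)$ and shows that $\sigma_{rS}(T)$ is empty.
Since $|p|\to\infty$ at infinity, $|p|$ is $F$-essentially bounded away from
zero, for $F=E$, if and only if its zeros $q_+,\overline{q_+}$ lie outside
$\supp(E)$. By (F3), therefore, $q\in\sigma_S(T)$ if and only if
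$q_+\in\supp(Q)$. This gives (c) and the description of $\sigma_{cS}(T)$.

Finally, let $q_+\in\supp(Q)$. Choose a unit vector $v$ in the range of
$E(\{|\lambda-q_+|<\epsilon/2\})$, and a unit quaternion $s$ with
$q=s^{-1}q_+s$. For $u:=vs$, (F1) gives
$\|Tu-uq\|=\|Tv-vq_+\|<\epsilon$. \qed

\section{Applications}\label{sec:app}

\subsection{Left scalar multiplications and $L^2$-representation}
The next result is Theorem C of \cite{GMP}. We prove it with the standard real
part of a quaternionic bimodule, for which see Ng \cite{Ng}.

\begin{proposition}\label{prop:C}
Every unital real $*$-algebra homomorphism $q\mapsto L_q$ from $\bH$ to the
bounded operators of $\sH$ is a left scalar multiplication.
\end{proposition}

\begin{proof}
Let $K:=\{u\mid L_qu=uq\text{ for all }q\in\bH\}$, a closed real subspace. For
$u,v\in K$,
\[
q\langle u|v\rangle=\langle L_{\bar q}u|v\rangle
=\langle u|L_qv\rangle=\langle u|v\rangle q,
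\]
so $\langle u|v\rangle\in\R$. Let $e$ run over
$\{1,\imath,\jmath,\imath\jmath\}$ and put
$\pi(u):=\frac14\sum_eL_eu\bar e$. Left multiplication by one of these four
units permutes them up to sign, so $\pi(u)\in K$. The identity
$\sum_e\bar eqe=4\re(q)$ gives $u=\sum_e\pi(u\bar e)e$. Hence any orthonormal
basis of $K$ is a Hilbert basis of $\sH$, and it induces $q\mapsto L_q$.
\end{proof}

The following contains Theorem B of \cite{GMP}, and is proved by the same
cyclic decomposition.

\begin{proposition}\label{prop:B}
Let $\cP=(P,\LL)$ be an iqPVM. There are finite Borel measures $\nu_a$ on
$\Gamma:=\supp(P)$ and a unitary identification of $\sH$ with
$\bigoplus_aL^2(\Gamma,\bH;\nu_a)$ under which each $\int f\dd\cP$ is left
multiplication by $f$ on its maximal domain.
\end{proposition}

\begin{proof}
The real space $K$ of the preceding proof is $P$-invariant. Take a maximal
family of unit vectors $x_a\in K$ such that $\langle x_a|P(S)x_b\rangle=0$ for
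all $S$ and all $a\ne b$. The vectors $P(S)x_a$ are total in $K$, hence in
$\sH$. Put $\nu_a:=\mu^P_{x_a}$. The maps
$\sum_kq_k\chi_{S_k}\mapsto\sum_kP(S_k)x_aq_k$ are isometric with mutually
orthogonal ranges, so they extend to the required identification. Since
$L_qP(S)x_ap=P(S)x_aqp$, the assertion holds for simple $f$. It passes to the
limit because $\mathrm d\mu^P_u=\sum_a|\psi_a|^2\dd\nu_a$ for $u=(\psi_a)_a$.
\end{proof}

\subsection{The left spectrum and the slice decomposition}
Let $\cQ=(Q,\LL)$ represent $T$. Define the left spectrum $\sigma_\LL(T)$, and
its point, residual and continuous parts, by using $T-L_q$ in place of
$\Delta_q(T)$. The last two results are Theorems E and J of \cite{GMP}.

\begin{corollary}
$\sigma_\LL(T)=\sigma_S(T)\cap\C^+$, and likewise for each of the three parts.
If $q\notin\sigma_\LL(T)$, then
$(T-L_q)^{-1}=\int(\lambda-q)^{-1}\dd\cQ$ on all of $\sH$. If $q\in\C^+$ and
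$Tu=uq$, then $Tu=L_qu$.
\end{corollary}

\begin{proof}
In the model of Proposition~\ref{prop:B}, $T-L_q$ is left multiplication by
$\lambda-q$. Its kernel is $\Ran Q(\{q\}\cap\C^+)$. When this is zero, its
inverse is multiplication by $(\lambda-q)^{-1}$. That operator is closed and
densely defined, and it is bounded exactly when $q\notin\supp(Q)$. Now compare
with (c) and (d). Finally, $Tu=uq$ implies $\Delta_q(T)u=0$, so
$u\in\Ran Q(\{q\})=\Ker(T-L_q)$ by \eqref{eq:ker}.
\end{proof}

\begin{corollary}
One can write $T=A+JB$, where $A$ and $B\ge0$ are self-adjoint,
$\overline{AB}=\overline{BA}$, and $J$ is an anti self-adjoint unitary
operator commuting with $A$ and $B$. Necessarily
$A=\frac12\overline{T+T^*}$ and $B=\frac12|\overline{T-T^*}|$, and $J$ is
determined on $\Ker(\overline{T-T^*})^\perp$.
\end{corollary}

\begin{proof}
In the same model, take the multiplications by $\alpha$, $\beta$ and $\imath$.
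Conversely, in any such decomposition $JB$ is anti self-adjoint and
$T^*\supset A-JB$. Both sides have domain $D(T)$, so they are equal. Hence
\[
\tfrac12\overline{T+T^*}=E[\alpha]\subset A,\qquad
\tfrac12\overline{T-T^*}=E[\imath\beta]\subset JB.
\]
Taking adjoints shows that both inclusions are equalities. So $B=|JB|$ is
determined, and so is $J$ on
$\overline{\Ran B}=(\Ker B)^\perp=\Ker(\overline{T-T^*})^\perp$.
\end{proof}

\end{document}
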